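\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}

\title[Liouville exponent and ellipticity]{The Liouville exponent of uniformly elliptic integro-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive solutions of
$$Lu=u^p\quad\text{in }\R^N,$$
where $L$ is a symmetric, translation invariant operator whose kernel lies between that of $(-\Delta)^s$ and $\Lambda$ times it. We show that the Gidas--Spruck theorem fails in this class for every $\Lambda>1$, and we find the sharp behaviour of the true threshold $p_*(\Lambda)$ at both ends. As $\Lambda\to1$ it equals $\frac{N+2s}{N-2s}-\kappa(\Lambda-1)+o(\Lambda-1)$, with an explicit $\kappa>0$. As $\Lambda\to\infty$ it exceeds $\frac N{N-2s}$ by a quantity comparable to $\Lambda^{-N/(N-2s)}$. For homogeneous kernels, in contrast, nonexistence holds in the whole subcritical range when $\Lambda$ is close to $1$.
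\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Liouville theorems for the Lane--Emden equation driven by the operators
\begin{equation}\label{L}
Lu(x)=L_Ku(x)=\frac12\int_{\R^N}\big(2u(x)-u(x+y)-u(x-y)\big)K(y)\,dy,
\end{equation}
where $N\ge2$, $0<s<1$, and the even kernel $K$ is comparable to $|y|^{-N-2s}$. These are the linear uniformly elliptic operators of order $2s$ of Caffarelli and Silvestre \cite{CS}. We ask for which $p>1$ the problem
\begin{equation}\label{eq}
Lu=u^p,\qquad u\ge0\qquad\text{in }\R^N
\end{equation}
has only the trivial solution. Two numbers play a role, the Serrin and the Sobolev exponents
$$p_0=\frac N{N-2s},\qquad p_S=\frac{N+2s}{N-2s}.$$

\smallskip

Gidas and Spruck \cite{GS} proved that $-\Delta u=u^p$ has no positive entire solution below the Sobolev exponent. After a linear change of variables, their theorem covers every operator $-a_{ij}\partial_{ij}$ with constant elliptic coefficients, whatever its ellipticity ratio. For $(-\Delta)^s$, nonexistence for $p<p_S$ and the classification for $p=p_S$ are due to Chen, Li and Ou and to Y.Y. Li, see \cite{CLO,Li,CLL}. Very recently the full subcritical range has been reached for the fractional Lane--Emden system \cite{MW} and for the fractional $p$-Laplacian \cite{WX}. All these results concern kernels that are powers of $|y|$.

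For general kernels, the available theorems deal with the inequality $Lu\ge u^p$ and therefore stop at $p_0$. Felmer and Quaas \cite{FQ} treated the fractional Laplacian and extremal operators. Kim and Lee \cite{KL} obtained the range $p\le p_0$ assuming only an upper bound on $K$. Between $p_0$ and $p_S$ the problem for the class \eqref{L} has, to our knowledge, remained open. Related questions have been studied for the mixed operator $-\Delta+(-\Delta)^s$ \cite{GLX,Mix} and for the lattice Laplacian, where Garay and Novoa \cite{GN} showed that the subcritical Liouville property fails. Those operators, unlike \eqref{L}, have different orders at small and at large scales.

\smallskip

Let us fix the setting. Let $K_0(y)=c_{N,s}|y|^{-N-2s}$ be the kernel of $(-\Delta)^s$ and, for $\Lambda\ge1$,
$$\K_\Lambda=\big\{K\text{ measurable and even}:\ K_0\le K\le\Lambda K_0\big\}.$$
We write $\jx=(1+|x|^2)^{1/2}$ and $L^1_s=L^1(\R^N,\jx^{-N-2s}dx)$. A \emph{solution} of \eqref{eq} is a nonnegative $u\in C(\R^N)\cap L^1_s$ such that $\int uL\varphi=\int u^p\varphi$ for all $\varphi\in C^2_c(\R^N)$. It is not assumed to be bounded. We define
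$$p_*(\Lambda)=\inf\big\{p>1:\ \eqref{eq}\text{ has a nontrivial solution for some }K\in\K_\Lambda\big\}.$$
The function $p_*$ is nonincreasing and $p_*(1)=p_S$. The analogue of the Gidas--Spruck theorem would be $p_*\equiv p_S$. To state what happens instead, set
$$\omega(r)=r^{-2s}\int_{\R^N}\big(\langle x+re_1\rangle^{2s-N}-\jx^{2s-N}\big)^2dx,\qquad
\kappa=\frac{N}{(N-2s)^2}\,\frac{\int_0^\infty|\omega'(r)|\,dr}{\int_0^\infty\omega(r)\,r^{-1}dr}.$$
We shall see that $0<\kappa<\infty$.

\begin{thm}\label{main}
Let $N\ge2$ and $s\in(0,1)$.
\begin{itemize}
\item[(i)] There are $c,C>0$, depending only on $N$ and $s$, such that
$$c\,\Lambda^{-\frac N{N-2s}}\le p_*(\Lambda)-\frac N{N-2s}\le C\,\Lambda^{-\frac N{N-2s}}\qquad\text{for all }\Lambda\ge1 .$$
\item[(ii)] As $\Lambda\to1^+$,
$$p_*(\Lambda)=\frac{N+2s}{N-2s}-\kappa\,(\Lambda-1)+o(\Lambda-1).$$
\end{itemize}
In particular $p_0<p_*(\Lambda)<p_S$ for every $\Lambda>1$.
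\end{thm}

Thus each operator \eqref{L} satisfies a Liouville theorem strictly beyond the Serrin exponent, but no exponent in $(p_0,p_S)$ works for all of them. The examples have radial kernels. For instance, Theorem \ref{example} shows that for any $p\in(p_0,p_S)$ the equation
$$(-\Delta)^s\,\frac{1+(-\Delta)^s}{a+(-\Delta)^s}\,u=u^p$$
has a positive decaying solution when $a>0$ is small.

Near $\Lambda=1$ the loss is caused by the dependence of $K/K_0$ on $|y|$, and not by anisotropy.

\begin{thm}\label{stable}
There is $\Lambda_0=\Lambda_0(N,s)>1$ such that, if $K\in\K_{\Lambda_0}$ is homogeneous of degree $-N-2s$ and $1<p<p_S$, then every solution of \eqref{eq} is trivial.
\end{thm}

We do not know whether Theorem \ref{stable} holds for large $\Lambda$, and we do not compute $p_*(\Lambda)$ at intermediate values of $\Lambda$.

\smallskip

Reflections and the Kelvin transform are not available in $\K_\Lambda$. The lower bound in (i) uses the test function method of Mitidieri and Pohozaev \cite{MP}, with a very slowly decaying weight, together with a modulus of continuity that does not depend on $\Lambda$. For the lower bound in (ii) we isolate the highest peak of a solution. Subcriticality and the rest of the solution push the scale of this peak in the same direction, so only the kernel can balance them. This sign mechanism is familiar from Schoen's blow-up analysis for the Yamabe problem; see \cite{JLX} for the fractional Laplacian. The examples are obtained by perturbing nondegenerate solutions, as in \cite{AM}.

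\smallskip

Section \ref{s2} collects linear estimates and a compactness lemma. Sections \ref{s3} and \ref{s4} prove the lower bounds in Theorem \ref{main}, and Section \ref{s5} the matching upper bounds. Theorem \ref{stable} is proved in Section \ref{s6}.

\section{Preliminary}\label{s2}

Throughout, $p'=p/(p-1)$ and $\|\cdot\|_q$ is the norm of $L^q(\R^N)$. The space $\dot H^s$ is the completion of $C_c^\infty$ in the norm $\|v\|=\|(-\Delta)^{s/2}v\|_2$.

\subsection*{Linear theory}
Let $K\in\K_\Lambda$. The symbol of $L$ is $m(\xi)=\int(1-\cos y\cdot\xi)K\,dy$, and $|\xi|^{2s}\le m\le\Lambda|\xi|^{2s}$. Let $P_t$ be the heat kernel of $L$ and $G=\int_0^\infty P_t\,dt$ its Green function. For $K=K_0$ we write $P^0_t$ and $G_0$. Since $K-K_0$ is a L\'evy density,
$$P_t=P^0_t*\mu_t,\qquad \widehat{\mu_t}=e^{-t(m-|\xi|^{2s})},$$
where $\mu_t$ is a probability measure. Hence, with $C=C(N,s)$ \emph{independent of $\Lambda$},
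\begin{equation}\label{grad}
\|\nabla P_t\|_1\le Ct^{-\frac1{2s}},\qquad\|\nabla P_t\|_\infty\le Ct^{-\frac{N+1}{2s}}.
\end{equation}
We use two known results, whose constants depend only on $N,s,\Lambda$. The first is the estimate of Chen and Kumagai \cite{CK}:
\begin{equation}\label{green}
P_t(x)\asymp\min\big\{t^{-\frac N{2s}},\,t|x|^{-N-2s}\big\},\qquad\text{and so}\qquad G(x)\asymp|x|^{2s-N}.
\end{equation}
The second consists of the Harnack and H\"older estimates (\cite{BL,CS}, \cite[Chapter 3]{FR}). If $h\in L^1_s$ is continuous, $h\ge0$ in $\R^N$ and $Lh=0$ in $B_{2\rho}$, then for some $\alpha>0$
\begin{equation}\label{harnack}
\sup_{B_\rho}h\le C\inf_{B_\rho}h,\qquad|h(x)-h(y)|\le C\Big(\frac{|x-y|}\rho\Big)^\alpha h(0)\quad\text{for }x,y\in B_\rho .
\end{equation}
By mollification, \eqref{harnack} applies to distributional solutions. Note also that $L(G*f)=f$ for $f\in L^1\cap L^\infty$.

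\begin{lem}\label{rep}
Every solution of \eqref{eq} satisfies $u=G*u^p$. If $u\le1$, then
\begin{equation}\label{modulus}
|u(x)-u(y)|\le C(N,s)\,|x-y|^{\frac{2s}{1+2s}}.
\end{equation}
\end{lem}

\begin{proof}
Let $v$ be a mollification of $u-G*(u^p1_{B_R})$. Then $Lv\ge0$ pointwise and $\liminf_{|x|\to\infty}v\ge0$. At a negative global minimum we would have $Lv<0$, so $v\ge0$. Letting $R\to\infty$ we get $u\ge G*u^p$. By \eqref{green}, the convergence of $G*(u^p1_{B_R})$ is locally uniform. Thus $h=u-G*u^p$ is continuous, $0\le h\le u$, and $Lh=0$ in $\R^N$. By \eqref{harnack}, $h$ is constant. If the constant were positive, $G*u^p$ would be infinite. So $u=G*u^p$.

It follows that $u=P_t*u+\int_0^tP_\sigma*u^p\,d\sigma$. If $u\le1$, then \eqref{grad} gives $|u(x)-u(y)|\le Ct^{-1/2s}|x-y|+t$, and we optimize in $t$.
\end{proof}

\begin{lem}\label{compact}
Let $u_j$ solve \eqref{eq} with $K_j\in\K_{\Lambda_j}$ and exponent $p_j$, where $\Lambda_j\to\Lambda$ and $p_j\to p>1$. If $(u_j)$ is bounded on compact sets, then a subsequence converges locally uniformly to a solution with exponent $p$ and some $K\in\K_\Lambda$.
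\end{lem}

\begin{proof}
Write $u_j=G_j*(u_j^{p_j}1_{B_{2R}})+h_j$. The first terms are equicontinuous by \eqref{grad}, and the $h_j$ are equicontinuous in $B_R$ by \eqref{harnack}. So we may assume that $u_j\to u$ locally uniformly and that $K_j/K_0\to K/K_0$ weakly$^*$ in $L^\infty$. For $\varphi\in C_c^2$ we have $L_{K_j}\varphi\to L_K\varphi$ pointwise and $|L_{K_j}\varphi|\le C\jx^{-N-2s}$. It remains to control the tails. The mean of $|\cdot-y|^{2s-N}$ over $B_R$ is at most $C|y|^{2s-N}$. By Lemma \ref{rep} and \eqref{green}, the mean of $u_j$ over $B_R$ is therefore at most $Cu_j(0)$, for all $R$. Hence $\int_{|x|>R}u_j|x|^{-N-2s}\le CR^{-2s}$, and we can pass to the limit.
\end{proof}

The next reduction is the doubling argument of \cite{PQS}.

\begin{cor}\label{normal}
If \eqref{eq} has a nontrivial solution for some kernel in $\K_\Lambda$, then for the same $p$ and some kernel in $\K_\Lambda$ it has a solution with $u(0)=\max u=1$.
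\end{cor}

\begin{proof}
Let $\beta=\frac{2s}{p-1}$. The function $\rho^\beta u(y+\rho\,\cdot)$ solves \eqref{eq} with the kernel $\rho^{N+2s}K(\rho\,\cdot)\in\K_\Lambda$. If $u$ is bounded, we rescale so that $\sup u=1$ and apply Lemma \ref{compact} to translates along a maximizing sequence.

Otherwise let $u(x_j)\to\infty$, and let $y_j$ maximize $(1-|x-x_j|)^\beta u(x)$ in $B_1(x_j)$. Put $d_j=1-|y_j-x_j|$ and $\rho_j=u(y_j)^{-1/\beta}$. Then $d_j/\rho_j\to\infty$ and $u\le2^\beta u(y_j)$ in $B_{d_j/2}(y_j)$. Lemma \ref{compact}, applied to $\rho_j^\beta u(y_j+\rho_j\,\cdot)$, yields a bounded nontrivial solution.
\end{proof}

\subsection*{The bubble}
By \cite{CLO,Li}, the equation $u=G_0*u^p$ has no positive continuous solution for $1<p<p_S$. For $p=p_S$ its only solution with $u(0)=\max u=1$ is $U(x)=\langle c_0x\rangle^{2s-N}$, for a suitable $c_0=c_0(N,s)$. Set
$$Z=Z_0=\tfrac{N-2s}2\,U+x\cdot\nabla U,\qquad Z_i=\partial_iU\ \ (1\le i\le N),\qquad W_i=U^{p_S-1}Z_i\ \ (0\le i\le N).$$
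Then $|Z_i|\le CU$. The kernel of $(-\Delta)^s-p_SU^{p_S-1}$ in $\dot H^s$ is spanned by $Z_0,\dots,Z_N$ \cite{CFW,DDS}. By the Fredholm alternative,
\begin{equation}\label{coercive}
\|\phi\|\le C\big\|(-\Delta)^s\phi-p_SU^{p_S-1}\phi\big\|_{\dot H^{-s}}\qquad\text{if }\int\phi W_i=0\text{ for }0\le i\le N .
\end{equation}
Integration by parts gives $\int U^qZ=\big(\frac{N-2s}2-\frac N{q+1}\big)\int U^{q+1}$ for $q+1>p_0$. We differentiate this identity at $q=p_S$, and we evaluate it at $q=p_S-1$:
\begin{equation}\label{gammas}
\gamma:=\int U^{p_S}Z\log U=\frac{(N-2s)^2}{4N}\int U^{p_S+1}>0,\qquad
\gamma_1:=-p_S\int U^{p_S-1}Z>0 .
\end{equation}

The kernels in $\K_{1+\eps}$ are those of the form $(1+\eps b)K_0$ with $b$ even and $0\le b\le1$. The bilinear form of $L_{bK_0}$ is
$$\E_b(v,w)=\frac12\iint\big(v(x+y)-v(x)\big)\big(w(x+y)-w(x)\big)\,b(y)K_0(y)\,dx\,dy,$$
and $|\E_b(v,w)|\le\|v\|\|w\|$. The constant $\kappa$ arises as follows.

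\begin{lem}\label{kappa}
We have $0<\kappa<\infty$ and $\E_b(U,Z)\ge-\kappa\gamma$ for every such $b$. Equality holds for a radial $b$.
\end{lem}

\begin{proof}
The value of $\kappa$ does not change if $\jx^{2s-N}$ is replaced by $U$ in the definition of $\omega$, and we make this replacement. For $U_\lambda=\lambda^{\frac{N-2s}2}U(\lambda\,\cdot)$ and $|y|=r$,
$$\int\big(U_\lambda(x+y)-U_\lambda(x)\big)^2dx=r^{2s}\omega(\lambda r).$$
Using this identity and its derivative at $\lambda=1$, we find
$$\int U^{p_S+1}=\E_1(U,U)=\frac{c_{N,s}|\mathbb S^{N-1}|}2\int_0^\infty\omega\,\frac{dr}r,$$
$$\E_b(U,Z)=\frac{c_{N,s}}4\int_{\mathbb S^{N-1}}\int_0^\infty b(r\theta)\,\omega'(r)\,dr\,d\theta .$$
The integrals converge absolutely because $U,Z\in\dot H^s$. In particular $\omega$ is not constant and $0<\kappa<\infty$. Since $\E_1(U,Z)=\int U^{p_S}Z=0$, we have $\int\omega'=0$. So the minimum of $\E_b(U,Z)$ is $-\frac18c_{N,s}|\mathbb S^{N-1}|\int|\omega'|$, attained at $b(y)=1_{\{\omega'(|y|)<0\}}$. By \eqref{gammas} this number equals $-\kappa\gamma$.
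\end{proof}

\section{Nonexistence near the Serrin exponent}\label{s3}

We need a weight that is almost $L$-subharmonic, with an error proportional to its rate of decay.

\begin{lem}\label{weight}
Let $0<\eta\le1$, $\psi=\jx^{-\eta}$ and $K\in\K_\Lambda$. Then $L\psi\le C(N,s)\,\Lambda\eta\,\jx^{-2s}\psi$.
\end{lem}

\begin{proof}
For $|y|\le\jx/2$, Taylor's formula gives
$$2\psi(x)-\psi(x+y)-\psi(x-y)\le C\eta\,\psi(x)\jx^{-2}|y|^2 .$$
For $|y|>\jx/2$ we use $\langle x\pm y\rangle\le\jx+|y|$, which gives
$$\psi(x)-\psi(x\pm y)\le\eta\,\psi(x)\log\big(1+|y|/\jx\big).$$
We integrate these bounds against $K\le\Lambda K_0$.
\end{proof}

\begin{thm}\label{serrin}
There is $c=c(N,s)>0$ such that, if $K\in\K_\Lambda$ and $1<p<p_0+c\Lambda^{-p_0}$, then every solution of \eqref{eq} is trivial.
\end{thm}

\begin{proof}
\textbf{Step 1.} Let $k=\max\{p',3\}$ and $\varphi=(\psi-t)_+^k\in C_c^2$, where $t>0$. By convexity, $L\varphi\le k(\psi-t)_+^{k-1}L\psi$. Lemma \ref{weight} and H\"older's inequality give
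$$\int u^p\varphi\le Ck\Lambda\eta\int u\,(\psi-t)_+^{k-1}\psi\,\jx^{-2s}
\le Ck\Lambda\eta\Big(\int u^p\varphi\Big)^{1/p}\Big(\int\psi^k\jx^{-2sp'}\Big)^{1/p'} .$$
Letting $t\to0$ we obtain
\begin{equation}\label{test}
\int u^p\jx^{-k\eta}\le(Ck\Lambda\eta)^{p'}\int\jx^{-2sp'-k\eta}.
\end{equation}
If $p\le p_0$, then $2sp'\ge N$, and the right-hand side is $O(\eta^{p'-1})$ as $\eta\to0$. Hence $u\equiv0$, in agreement with \cite{KL}.

\medskip\noindent
\textbf{Step 2.} Suppose that a nontrivial solution exists for $p=p_0+\delta$, where $0<\delta\le c_1\Lambda^{-p_0}$ and $c_1=c_1(N,s)\le1$ is small. Then
$$\sigma:=N-2sp'=\frac{(N-2s)\delta}{p-1}\in(0,1],$$
and $p,p',k$ are bounded in terms of $N$ and $s$. By Corollary \ref{normal} we may assume that $u(0)=\max u=1$. We take $\eta=\sigma$ in \eqref{test}. By \eqref{modulus}, the left-hand side is at least $c(N,s)>0$. The integral on the right is at most $\int\jx^{-N-2\sigma}\le C/\sigma$. Thus $c\le\Lambda^{p'}\sigma^{p'-1}$, that is,
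$$\sigma\ge c\,\Lambda^{-p}=c\,\Lambda^{-\delta}\Lambda^{-p_0}.$$
Since $\delta\le\Lambda^{-1}$, we have $\Lambda^{-\delta}\ge e^{-1}$. Therefore $\delta\ge c(N,s)\Lambda^{-p_0}$.
\end{proof}

\section{Nonexistence near the Sobolev exponent}\label{s4}

The lower bound in Theorem \ref{main}(ii) is a consequence of the following statement.

\begin{thm}\label{sobolev}
Let $\eps_j\to0$ and $\tau_j>0$. If \eqref{eq} has a nontrivial solution with $K_j\in\K_{1+\eps_j}$ and $p_j=p_S-\tau_j$, then $\tau_j\le(\kappa+o(1))\eps_j$.
\end{thm}

\begin{proof}
We may pass to subsequences, and we drop the index $j$. Constants do not depend on $j$, and all statements are for large $j$. By Corollary \ref{normal} we assume that $u(0)=\max u=1$, and we write $K=(1+\eps b)K_0$. Theorem \ref{serrin} gives $p>p_0$. By Lemma \ref{compact} and the results on $(-\Delta)^s$ recalled above,
$$\tau\to0,\qquad u\to U\quad\text{locally uniformly}.$$
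In particular $U^p\le C\jx^{-N-s}$.

\medskip\noindent
\textbf{Step 1.} We separate the peak at the origin from the rest of the solution. For a constant $A\ge2$ to be chosen, let
$$r=\sup\{\rho>0:\ u\le AU\text{ in }B_\rho\}\in(0,\infty],\qquad H=r^{2s-N},$$
$$w=G*(u^p1_{B_r}),\qquad h=u-w\ge0 .$$
Then $r\to\infty$. If $r=\infty$, we have $H=0$ and $h\equiv0$. We claim that, for a suitable $A$,
\begin{equation}\label{split}
cU\le w\le CU\ \text{ in }\R^N,\qquad h\le CH\ \text{ in }B_r,\qquad h(0)\ge cH .
\end{equation}

The lower bound on $w$ follows from \eqref{green} and $u\ge c$ in $B_1$. Fix $R$ with $A^{p_S}R^{-s/2}\le1$. For large $j$ we have $u\le2U$ in $B_R$. Hence $u^p1_{B_r}\le C\jx^{-N-s/2}$, and so $w\le A_0U$, with $C$ and $A_0$ independent of $A$.

Let $r<\infty$. In $B_r\setminus B_{r/2}$ we have $h\le u\le CAH$. Since $Lh=0$ in $B_r$, the same bound holds in $B_{r/2}$ by \eqref{harnack}.

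To prove the last inequality in \eqref{split}, suppose that $h(0)\le\theta H$, with $\theta\le1$ small. Let $D=B_{2r}\setminus B_r$. By \eqref{green}, $\int_Du^p\le C\theta$. Since $u\le1$ and $(N-2s)p\ge N+s$, H\"older's inequality gives, for all $x\in\R^N$ and $t\in(0,1)$,
$$\int_Du^{p-1}(y)|x-y|^{2s-N}dy\le Ct^{2s}+C(t)\,\theta^{1/p'}=:\zeta .$$
By the definition of $r$ there is $x_0\in\partial B_r$ with $u(x_0)=AU(x_0)$. Let $B=B_{r/2}(x_0)$, $d(x)=\operatorname{dist}(x,\partial B)$ and $M=\max_{\overline B}d^{N-2s}u$. For $x\in B$ we split the integral $u(x)=G*u^p(x)$ over the four sets
$$B_r,\qquad\R^N\setminus B_{2r},\qquad D\setminus B_{d(x)/2}(x),\qquad D\cap B_{d(x)/2}(x).$$
On the last set, $u\le CMd(x)^{2s-N}$. We obtain
$$u(x)\le CA_0H+Ch(0)+C\theta\,d(x)^{2s-N}+C\zeta M\,d(x)^{2s-N}.$$
Thus $M\le C(A_0+1)+C\zeta M$. We choose $t$, and then $\theta$, so that $C\zeta\le\frac12$. This gives $u(x_0)\le A_1U(x_0)$, with $A_1$ independent of $A$. For $A>A_1$ we have a contradiction. We fix such an $A$, and \eqref{split} is proved.

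\medskip\noindent
\textbf{Step 2.} We estimate the distance from $w$ to the bubbles. Let $q=\frac{2N}{N+2s}$, so that $L^q\subset\dot H^{-s}$. By dominated convergence, $Lw=u^p1_{B_r}\to U^{p_S}$ in $L^q$. Since $m/|\xi|^{2s}\to1$ uniformly, $w\to U$ in $\dot H^s$. By \eqref{split}, also $w\to U$ pointwise. Set
\begin{equation}\label{V}
V=\lambda^{\frac{N-2s}2}U(\lambda(\cdot-z)),\qquad\widetilde Z=\lambda^{\frac{N-2s}2}Z(\lambda(\cdot-z)).
\end{equation}
The map $(\lambda,z)\mapsto(\int VW_i)_{0\le i\le N}$ has an invertible differential at $(1,0)$. So we can choose $(\lambda,z)\to(1,0)$ such that $\phi=w-V$ satisfies $\int\phi W_i=0$ for all $i$. Then $\|\phi\|\to0$, $V\asymp U$ and $|\widetilde Z|\le CU$. Moreover,
\begin{equation}\label{phi}
(-\Delta)^s\phi-p_SV^{p_S-1}\phi=-\eps L_{bK_0}w+E_1+E_2+E_3+E_4,
\end{equation}
where
\begin{align*}
E_1&=w^{p_S}-V^{p_S}-p_SV^{p_S-1}\phi,&E_2&=w^p-w^{p_S},\\
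E_3&=\big((w+h)^p-w^p\big)1_{B_r},&E_4&=-w^p1_{\R^N\setminus B_r}.
\end{align*}
Note that $H\le CU$ in $B_r$ and $U\le CH$ outside $B_r$. By \eqref{split}, $|\phi|\le CU$ and
\begin{equation}\label{errors}
\begin{gathered}
|E_1|\le CU^{p_S-2}\phi^2,\qquad|E_2|\le C\tau\,U^p(1+|\log U|),\\
|E_3|+|E_4|\le CU^{p-1}\min\{H,U\}.
\end{gathered}
\end{equation}
Fix $\nu$ with $\frac12<\nu<\min\{1,\frac{p_S}2\}$. Since $U^\mu\in L^q$ for $\mu>p_S/2$, the functions $U^{p-\nu}$ are bounded in $L^q$. Therefore
$$\|E_1\|_q\le C\|\phi\|^{\min\{2,p_S\}},\qquad\|E_2\|_q\le C\tau,\qquad\|E_3\|_q+\|E_4\|_q\le CH^\nu .$$
As $V^{p_S-1}\to U^{p_S-1}$ in $L^{N/2s}$, the estimate \eqref{coercive} holds for the operator in \eqref{phi}. Absorbing $E_1$, we get $\|\phi\|\le C(\eps+\tau+H^\nu)$. In particular,
\begin{equation}\label{small}
\|\phi\|^2=o(\eps+\tau+H).
\end{equation}

\medskip\noindent
\textbf{Step 3.} We test \eqref{phi} with $\widetilde Z$, which lies in the kernel of the operator on the left:
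\begin{equation}\label{balance}
\eps\,\E_b(w,\widetilde Z)=\sum_{i=1}^4\int E_i\widetilde Z .
\end{equation}
By Lemma \ref{kappa}, the left-hand side is at least $-(\kappa\gamma+o(1))\eps$. By \eqref{errors} and \eqref{small},
$$\Big|\int E_1\widetilde Z\Big|\le C\int U^{p_S-1}\phi^2\le C\|\phi\|^2=o(\eps+\tau+H),$$
$$\Big|\int E_4\widetilde Z\Big|\le CH\int_{|x|>r}U^p=o(H).$$
By dominated convergence and \eqref{gammas},
$$\int E_2\widetilde Z=-(\gamma+o(1))\,\tau .$$
If $r=\infty$, then $E_3=0$. Otherwise $h/h(0)\to1$ locally uniformly, by \eqref{harnack}. Hence $E_3/h(0)\to p_SU^{p_S-1}$ pointwise. By \eqref{split}, $|E_3\widetilde Z|/h(0)\le CU^p$. Dominated convergence gives
$$\int E_3\widetilde Z=-(\gamma_1+o(1))\,h(0)\le-cH .$$
Inserting these estimates in \eqref{balance}, we conclude that
\begin{equation}\label{final}
(\gamma+o(1))\,\tau+(c+o(1))\,H\le(\kappa\gamma+o(1))\,\eps .
\end{equation}
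The theorem follows.
\end{proof}

\section{Optimality of the exponents}\label{s5}

We first show that Theorem \ref{serrin} is sharp. For $a\in(0,1)$ let
$$J_a=a\int_0^\infty e^{-at}P^0_t\,dt,\qquad K^{(a)}=K_0+(1-a)J_a .$$
By \eqref{green}, $P_t^0\le C_0tK_0$ with $C_0=C_0(N,s)$. Hence
\begin{equation}\label{class}
K^{(a)}\in\K_{1+C_0/a}.
\end{equation}
Since $\widehat{J_a}=a/(a+|\xi|^{2s})$, the symbol of $K^{(a)}$ satisfies
$$m=|\xi|^{2s}\,\frac{1+|\xi|^{2s}}{a+|\xi|^{2s}},\qquad\frac1m=\frac a{|\xi|^{2s}}+\frac{1-a}{1+|\xi|^{2s}}.$$
Its Green function is therefore $G=aG_0+(1-a)\Gamma$, where $\Gamma=\int_0^\infty e^{-t}P_t^0\,dt$ is a probability density.

\begin{thm}\label{example}
Let $p_0\le q<p_S$. There is $\theta=\theta(N,s,q)\in(0,1)$ such that, if $a\in(0,1)$,
$$p>p_0,\qquad|p-q|\le\theta,\qquad a\le\theta\,(p-p_0)^{1/p},$$
then \eqref{eq} with $K=K^{(a)}$ has a positive radial solution that tends to zero at infinity.
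\end{thm}

\begin{proof}
For $\ell\ge1$ let $X_\ell$ be the space of continuous radial functions in $L^\ell$ that vanish at infinity, with the norm $\max\{\|\cdot\|_\ell,\|\cdot\|_\infty\}$. The inclusion $X_1\subset X_\ell$ has norm at most one.

By Frank, Lenzmann and Silvestre \cite{FLS}, the equation $(-\Delta)^sQ+Q=Q^q$ has a positive solution $Q\in X_1$ such that the kernel of $(-\Delta)^s+1-qQ^{q-1}$ in $L^2$ is spanned by $\partial_1Q,\dots,\partial_NQ$. The operator $T\phi=q\,\Gamma*(Q^{q-1}\phi)$ is compact on $X_1$. Since $I-T$ is injective on radial functions, it is invertible on $X_1$. For $p$ near $q$, the function $Q^{q-1}$ is bounded in $L^{p'}$, so $T:X_p\to X_1$ is bounded uniformly in $p$. The formula $(I-T)^{-1}=I+(I-T)^{-1}T$ then shows that $I-T$ is invertible on $X_p$, uniformly for $p$ near $q$.

With $u=Q+\phi$, the equation $u=G*u_+^p$ reads
\begin{equation}\label{fixed}
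(I-T)\phi=\Gamma*\big[(Q+\phi)_+^p-Q^q-qQ^{q-1}\phi\big]+a(G_0-\Gamma)*(Q+\phi)_+^p .
\end{equation}
We work in the ball $\|\phi\|_{X_p}\le\rho\le1$. For every $\eta>0$, uniformly for $p$ near $q$,
$$|(Q+\phi)_+^{p-1}-Q^{p-1}|\le\eta Q^{p-1}+C_\eta|\phi|^{p-1}.$$
Hence $p(Q+\phi)_+^{p-1}-qQ^{q-1}\to0$ in $L^{p'}\cap L^\infty$, uniformly on the ball, as $(\rho,p)\to(0,q)$. By H\"older's inequality, the Lipschitz constant in $X_p$ of the first term on the right of \eqref{fixed} tends to zero. The value of this term at $\phi=0$ tends to zero as $p\to q$.

The map $\phi\mapsto(Q+\phi)_+^p$ is uniformly bounded and Lipschitz from the ball to $X_1$. Furthermore, $G_01_{B_1}\in L^1$ and $\int_{|x|>1}G_0^p\le C/(p-p_0)$. By Young's inequality,
$$\|a(G_0-\Gamma)*f\|_{X_p}\le Ca(p-p_0)^{-1/p}\|f\|_{X_1}\le C\theta\|f\|_{X_1}.$$
We choose $\rho$ small, and then $\theta$ small. The contraction principle gives a solution of \eqref{fixed} with $u=Q+\phi\not\equiv0$. Since $u=G*u_+^p$, it is positive and solves \eqref{eq}.
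\end{proof}

We turn to the sharpness of Theorem \ref{sobolev}. Let $X$ be the space of even continuous functions with $\|v\|_X=\sup|v|/U<\infty$.

\begin{pro}\label{branch}
There are $\eps_0,t_0,\rho_0>0$ with the following property. Let $K=(1+\eps b)K_0$, with $0\le\eps\le\eps_0$, $b$ even and $0\le b\le1$. For $|t|\le t_0$ there is exactly one pair $(u,p)=(u_t,p_t)\in X\times\R$ such that
$$u=G*u^p,\qquad\int W_0(u-U)=t,\qquad\|u-U\|_X+|p-p_S|\le\rho_0 .$$
This pair is $C^1$ in $t$. At $t=0$, uniformly in $b$,
\begin{equation}\label{expansion}
\begin{gathered}
\|u-U\|_X+\Big\|\partial_tu-\frac Z{\int W_0Z}\Big\|_X=O(\eps),\\
\gamma\,(p-p_S)=\eps\,\E_b(U,Z)+O(\eps^2).
\end{gathered}
\end{equation}
\end{pro}

\begin{proof}
We first claim that
\begin{equation}\label{difference}
|G-G_0|\le C\eps\,G_0 .
\end{equation}
Taking Fourier transforms, we see that
$$P_t-P_t^0=-\eps\int_0^t(L_{bK_0}P_t^0)*\mu_\sigma\,d\sigma .$$
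The standard bound $P_1^0+|D^2P_1^0|\le C\jx^{-N-2s}$ and scaling give $|L_{bK_0}P_t^0|\le CP_t^0/t$. The function $P_t^0*\mu_\sigma$ is the heat kernel at time $t$ of $(1+\eps\sigma b/t)K_0\in\K_2$. By \eqref{green}, it is at most $CP_t^0$. Hence $|P_t-P^0_t|\le C\eps P_t^0$, and \eqref{difference} follows.

Let $Y$ be the space of even continuous functions with $\sup\jx^{N+s}|f|<\infty$. Convolution with $G_0$ is bounded from $Y$ to $X$. Near $(U,p_S)$ we have $u\asymp U$, so $(u,p)\mapsto u^p$ is $C^2$ with values in $Y$. By \eqref{difference}, the map
$$\mathcal F_\eps(u,p)=\Big(u-G*u^p,\ \int W_0(u-U)\Big)\in X\times\R$$
is $O(\eps)$-close to $\mathcal F_0$ in $C^2$. The differential of $\mathcal F_0$ at $(U,p_S)$ is
$$(\phi,\pi)\mapsto\Big(\phi-p_SG_0*(U^{p_S-1}\phi)-\pi\,G_0*(U^{p_S}\log U),\ \int W_0\phi\Big).$$
This is a compact perturbation of the identity. Indeed, up to an error that is small in operator norm, $U^{p_S-1}$ may be cut off outside a ball. After that, the functions $U^{-1}G_0*(U^{p_S-1}\phi)$ with $\|\phi\|_X\le1$ are equicontinuous and converge at infinity, uniformly in $\phi$.

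Since $p_SG_0*W_0=Z$, the integral of the first component against $W_0$ equals $-\pi\gamma/p_S$. So an element of the kernel has $\pi=0$. Then $\phi$, being even, is a multiple of $Z$, and $\int W_0\phi=0$ forces $\phi=0$. The differential is thus invertible, and it maps $(Z,0)$ to $(0,\int W_0Z)$. The inverse function theorem gives existence, uniqueness, the first line of \eqref{expansion}, and $p-p_S=O(\eps)$ at $t=0$.

At $t=0$, we expand the identity $\int W_0(u-G*u^p)=0$ and obtain
$$\frac\gamma{p_S}(p-p_S)=\int W_0\,(G_0-G)*U^{p_S}+O(\eps^2).$$
Let $m_b$ be the symbol of $L_{bK_0}$. We have $(-\Delta)^sU=U^{p_S}$ and $(-\Delta)^sZ=p_SW_0$, and
$$|\xi|^{-2s}-m^{-1}=\eps\,m_b|\xi|^{-4s}(1+O(\eps)).$$
By Plancherel's theorem, the last integral is $\frac\eps{p_S}\E_b(U,Z)+O(\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The lower bound is Theorem \ref{serrin}. For the upper bound, let $\theta$ be given by Theorem \ref{example} with $q=p_0$. For $\Lambda$ large, set
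$$a=\frac{C_0}{\Lambda-1},\qquad\delta=(a/\theta)^{p_0}\le\theta,\qquad p=p_0+\delta .$$
Then $a=\theta\delta^{1/p_0}\le\theta\delta^{1/p}$. By Theorem \ref{example} and \eqref{class},
$$p_*(\Lambda)\le p_0+\delta\le p_0+C\Lambda^{-p_0}.$$
For bounded $\Lambda$ it is enough to use $p_*(\Lambda)\le p_S$.

(ii) Theorem \ref{sobolev} gives $p_*(1+\eps)\ge p_S-(\kappa+o(1))\eps$. Proposition \ref{branch}, with $t=0$ and the extremal $b$ of Lemma \ref{kappa}, gives a positive solution with $p=p_S-\kappa\eps+O(\eps^2)$.

The last assertion follows from (i), (ii) and the monotonicity of $p_*$.
\end{proof}

\section{Nonexistence for homogeneous kernels}\label{s6}

When $K$ is homogeneous, $L$ has its own family of bubbles. Comparing with this family removes the right-hand side of \eqref{final}.

\begin{lem}\label{bubbleK}
Let $K\in\K_{1+\eps}$ be homogeneous of degree $-N-2s$, with $\eps$ small. There are $U_K,Z_K\in X\cap\dot H^s$ such that
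$$LU_K=U_K^{p_S},\qquad LZ_K=p_SU_K^{p_S-1}Z_K .$$
As $\eps\to0$, $(U_K,Z_K)\to(U,Z)$ in $X$ and in $\dot H^s$, uniformly in $K$.
\end{lem}

\begin{proof}
Let $(u,p)$ be the pair of Proposition \ref{branch} with $t=0$, and let $\beta=\frac{2s}{p-1}$. By homogeneity, $u^\lambda=\lambda^\beta u(\lambda\,\cdot)$ solves the same equation. It is close to $U$ in $X$ when $\lambda$ is close to $1$. By uniqueness, $u^\lambda=u_{t(\lambda)}$, where
$$t(\lambda)=\lambda^{\beta-N}\int W_0(x/\lambda)\,u(x)\,dx-\int W_0U .$$
This function is $C^1$, and $t'(1)\to\int W_0Z$ as $\eps\to0$. Hence $Z_K=\partial_\lambda u^\lambda|_{\lambda=1}$ exists in $X$, and it tends to $Z$ by \eqref{expansion}. It satisfies $Z_K=p\,G*(u^{p-1}Z_K)$. Integrating against $u^p$ gives $\int u^pZ_K=p\int u^pZ_K$, so $\int u^pZ_K=0$. Thus
$$\int(u^\lambda)^{p+1}=\lambda^{\beta(p+1)-N}\int u^{p+1}$$
is stationary at $\lambda=1$, which means that $p=p_S$. We set $U_K=u$. Convergence in $\dot H^s$ follows from convergence in $X$ and the equations.
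\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
If the statement fails, we are in the situation of Theorem \ref{sobolev} with homogeneous kernels. The rescalings in Corollary \ref{normal} leave such kernels unchanged, and Step 1 of that proof applies as it stands.

In \eqref{V} we replace $(U,Z)$ by $(U_K,Z_K)$. Changing variables so that $(\lambda,z)$ act on $W_i$, we see that the maps $(\lambda,z)\mapsto(\int VW_i)_i$ converge in $C^1$ to the previous one. So the orthogonality conditions can again be imposed. Equation \eqref{phi} becomes
$$L\phi-p_SV^{p_S-1}\phi=E_1+E_2+E_3+E_4 .$$
The operator on the left annihilates $\widetilde Z$. It converges to $(-\Delta)^s-p_SU^{p_S-1}$ in the norm of operators from $\dot H^s$ to $\dot H^{-s}$. The bounds \eqref{errors} are unchanged, so Step 2 gives $\|\phi\|\le C(\tau+H^\nu)$. The left-hand side of \eqref{balance} is now zero, and Step 3 gives
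$$(\gamma+o(1))\,\tau+(c+o(1))\,H\le0 .$$
This contradicts $\tau>0$.
\end{proof}

\end{document}
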